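\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand\dsup[1]{\overline{\mathrm{d}}\big(#1\big)}

\begin{document}

\title{On optimally thin sum-product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $k,l\ge1$ we construct a set $A$ such that $A^k+A^l=\N_0$ and
$A(X)\ll\sqrt X/(\log X)^{(k+l-2)/(k+l)}$, which is the smallest possible order of growth. We obtain the optimal order for sums of any number of product sets as well, and we give a set $A'$ such that $A'A'+A'=\N_0$ and $A'(X)\ll X^{1/3}$ for infinitely many integers $X$.
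\end{abstract}
\maketitle

\section{\bf Introduction}

The smallest order of growth of a basis is known both for addition and for multiplication. Raikov and St\"ohr found additive bases of order $h$ with $O(X^{1/h})$ elements up to $X$, and Cassels found bases whose counting function is asymptotic to a multiple of $X^{1/h}$ (see \cite{NaC}). For multiplicative bases of order $k$, Raikov \cite{Ra} showed that the corresponding order is $X/(\log X)^{1-1/k}$ (see also \cite{PS}). Hennecart, Prakash and Pramod \cite{HPP} raised the same question for \emph{sum-product bases}, where the two operations are used together. We answer it here for every sum of product sets.

\medskip\noindent
\textbf{Notation}. We write $\N$ for the positive integers and $\N_0=\N\cup\{0\}$. If $A\subset\N_0$, then $A^k$ is the set of products of $k$ elements of $A$, repetitions being allowed, $A(X)=|A\cap[1,X]|$, and $\dsup{A}=\limsup_{X\to\infty}A(X)/X$. Given integers $h\ge2$ and $k_1\ge\dots\ge k_h\ge1$, we put
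$$
\Sigma(A)=A^{k_1}+\dots+A^{k_h},\qquad K=k_1+\dots+k_h,\qquad\theta=\frac hK .
$$
The constants implied by $O$, $\ll$ and $\asymp$ may depend on $h,k_1,\dots,k_h$.

\medskip
Let us recall what is known. By \cite[Theorem 1.1]{HPP}, if $A^k+A^l$ has positive lower density, then
$$
A(X)\gg\frac{\sqrt X}{(\log X)^{\alpha(k,l)}},\qquad\alpha(k,l)=\frac{k+l-2}{k+l},
$$
for infinitely many integers $X$. In the other direction, \cite[Theorems 1.2 and 1.4]{HPP} provide bases with $A(X)\ll\sqrt X/(\log X)^{\alpha}$, where $\alpha=\frac{k-2}{k+1}$ for $A^k+A$ and $\alpha=\frac14$ for $A^2+A^2$. These rest respectively on Lorentz's theorem on additive complements and on a random construction. For $A^2+A$ they give no saving, and the existence of a basis with $A(X)=o(\sqrt X)$ was left open. We know of no later improvement. Our main result is that the lower bound is always attained.

\begin{thm}\label{two}
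Let $k,l$ be positive integers. There exists $A\subset\N_0$ such that $A^k+A^l=\N_0$ and
$$
A(X)\ll\frac{\sqrt X}{(\log X)^{\alpha(k,l)}}\qquad(X\ge2).
$$
\end{thm}

Thus the optimal exponent of the logarithm is $\frac13$ for $A^2+A$, $\frac12$ for $A^2+A^2$, and $\frac{k-1}{k+1}$ for $A^k+A$. Theorem \ref{two} follows from the case $h=2$ of the next statement, which is proved in Section \ref{construction}.

\begin{thm}\label{main}
Let $h\ge2$ and $k_1\ge\dots\ge k_h\ge1$. For every sufficiently large real number $c$, there exists $A\subset\N_0$ such that $A^{k_1}+\dots+A^{k_h}=\N_0$ and
$$
A(X)\sim\frac{c\,X^{1/h}}{(\log X)^{1-h/K}}\qquad(X\to\infty).
$$
\end{thm}

For instance, for the sum of $A^2+A^2$ and $l$ copies of $A$, the exponent $\frac1{l+4}$ sketched at the end of \cite{HPP} is replaced by $\frac2{l+4}$. In Section \ref{general} we check, by extending the counting argument of \cite{HPP}, that Theorem \ref{main} is best possible up to the value of $c$.

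\begin{thm}\label{lower}
For any $A\subset\N_0$ we have
$$
\limsup_{X\to\infty}\frac{A(X)(\log X)^{1-h/K}}{X^{1/h}}\gg\dsup{\Sigma(A)}^{1/K}.
$$
\end{thm}

A basis may be much thinner along a sparse sequence of values of $X$, the trivial limitation being $A(X)\gg X^{1/K}$. Hegyv\'ari and Hennecart \cite{HH} covered $\{0,\dots,X\}$ by $S^2+S$ with $|S|\ll(X\log X)^{1/3}$, and \cite[Corollary 3.3]{HPP} gives a set with $A^2+A=\N_0$ that obeys the same bound infinitely often. The logarithm is removed in \cite[Section 5]{HPP} only at the cost of leaving a small proportion of the integers uncovered. In Section \ref{local} we remove it with no such loss.

\begin{thm}\label{locthin}
There exists $A\subset\N_0$ such that $A^2+A=\N_0$ and $\liminf_{X\to\infty}A(X)X^{-1/3}<\infty$. More generally, suppose that $k_h=1$ and
\begin{equation}\label{condition}
\binom{k_i}2\le k_{i+1}+\dots+k_h\qquad(1\le i<h).
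\end{equation}
Then there exists $A\subset\N_0$ such that $\Sigma(A)=\N_0$ and $\liminf_{X\to\infty}A(X)X^{-1/K}<\infty$.
\end{thm}

Our constructions are deterministic. As in the bases of Raikov and St\"ohr, each summand takes care of one block of digits. The last summand runs through an arithmetic progression, which we obtain by dilating Raikov's multiplicative basis. Every other summand has to meet all invertible classes to some modulus. The main point is to make products from about $(\log X)^{k_i-1}$ different choices of the sizes of the factors share out these classes with bounded overlap. The tools for both tasks are gathered in Section \ref{basic}.

\section{\bf General bounds for the counting function}\label{general}

For $X\ge1$ let
$$
F(X)=X^{1/h}(\log3X)^{\theta-1}.
$$
Note that $0<\theta\le1$ and $\sum_{i=1}^h(k_i\theta-1)=0$. Since $\log3X\le(1+\log d)\log(3X/d)$ for $1\le d\le X$, we have
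\begin{equation}\label{dilate}
F(X/d)\ll d^{-1/(2h)}F(X)\qquad(1\le d\le X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $\limsup A(X)/F(X)$ is finite. Let $\delta$ be any larger number, and put $b_j=2^{-j/h}|A\cap[2^{j-1},2^j)|$ for $j\ge1$. For large $j$ and $n$ we have $b_j\ll\delta j^{\theta-1}$ and $\sum_{j\le n}b_j\ll\delta n^\theta$. Let $k\le K$. If $j_1+\dots+j_k=n$, then one of the $j_t$ is at least $n/k$. Hence, for large $n$,
$$
\sum_{j_1+\dots+j_k=n}b_{j_1}\cdots b_{j_k}\le k\Big(\max_{n/k\le j\le n}b_j\Big)\Big(\sum_{j\le n}b_j\Big)^{k-1}\ll\delta^kn^{k\theta-1}.
$$
Multiplying by $2^{n/h}$ and summing over $n\le\log_2X+k$, we get $A^k(X)\ll\delta^kX^{1/h}(\log X)^{k\theta-1}$ for large $X$. Therefore the number of elements of $\Sigma(A)$ up to $X$ is at most
$$
\prod_{i=1}^h\big(1+A^{k_i}(X)\big)\ll\delta^KX
$$
for large $X$, and the theorem follows.
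\end{proof}

To reach an asymptotic formula in Theorem \ref{main}, we keep track of short intervals. Call a set $S\subset\N_0$ \emph{evenly thin} if there is a constant $C$ such that, for every $\eps\in(0,1]$,
\begin{equation}\label{even}
\limsup_{X\to\infty}\frac{|S\cap(X,(1+\eps)X]|}{F(X)}\le C\eps .
\end{equation}
Finite sets are evenly thin, and so are finite unions of evenly thin sets.

\begin{lem}\label{padding}
Let $S$ be evenly thin. Then
\begin{enumerate}[label={\rm(\alph*)}]
\item $S(X)\ll_SF(X)$ for $X\ge1$;
\item the set $S^*=\{2^a3^bs: a,b\ge0,\ s\in S\}$ is evenly thin;
\item for every large enough $c$, there is a set $A\supset S$ with $A(X)\sim cF(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Taking $\eps=1$ gives $|S\cap(X/2,X]|\ll_SF(X)$ for $X\ge1$. We sum over dyadic intervals, using \eqref{dilate}.

\smallskip\noindent
(b) For $d=2^a3^b$, the ratio $|\{s\in S:X<ds\le(1+\eps)X\}|/F(X)$ has upper limit at most $C\eps d^{-1/h}$. By (a) and \eqref{dilate}, it is $\ll_Sd^{-1/(2h)}$ uniformly in $X\ge1$. The sum of $d^{-1/(2h)}$ over these $d$ is finite, so the claim follows by dominated convergence.

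\smallskip\noindent
(c) Let $c>2hC$. Put $0$ in $A$ and, for $n=1,2,\dots$ in turn, put $n$ in $A$ if and only if $n\in S$ or $A(n-1)<cF(n)$. Fix $\eps\in(0,1]$. Since $(1+\eps)^{1/h}-1\ge\eps/(2h)$, there is an integer $X_0$ such that, for $X\ge X_0$, the function $F$ is increasing and
$$
S((1+\eps)X)-S(X)\le c\big(F((1+\eps)X)-F(X)\big).
$$
By telescoping, $S(n)-S(m)\le cF((1+\eps)n)-cF(m)$ whenever $X_0\le m\le n$. Given $n\ge X_0$, let $m$ be the largest integer in $[X_0,n]$ with $A(m-1)<cF(m)$, or $m=X_0$ if there is none. Then $A(m)\le cF(m)+X_0+1$, and $A$ agrees with $S$ on $(m,n]$. Thus $A(n)\le cF((1+\eps)n)+X_0+1$. As $\eps$ is arbitrary, $\limsup A(n)/F(n)\le c$.

In particular the complement of $A$ is infinite. For large $n$, let $n'$ be its largest element up to $n$. Then $A(n)\ge cF(n')+n-n'\ge cF(n)$, because $F'(X)\to0$.
\end{proof}

\section{\bf Some basic results on products}\label{basic}

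We begin with Raikov's multiplicative basis \cite{Ra}, for which we need a bound in intervals. We use the classical upper bound sieve (see \cite[Section 3.2]{MV}) in the following form. If $\cP$ is a set of primes, $x\ge0$ and $y\ge1$, then the number of integers in $(x,x+y]$ with no prime factor in $\cP$ is
\begin{equation}\label{sieve}
\ll y\prod_{p\in\cP,\ p\le y}\Big(1-\frac1p\Big),
\end{equation}
with an absolute implied constant.

\begin{lem}\label{raikov}
For any $l\ge1$ there is a set $\cM\subset\N$ such that $\cM^l=\N$ and
$$
|\cM\cap(x,x+y]|\ll_ly(\log3y)^{1/l-1}\qquad(x\ge0,\ y\ge1).
$$
\end{lem}

\begin{proof}
List the primes in increasing order, and split them into $l$ classes according to their rank modulo $l$. Let $\cM$ consist of the positive integers, including $1$, whose prime factors all belong to the same class. Clearly $\cM^l=\N$. As $1/p$ decreases, the sums $\sum_{p\le y}1/p$ over any two classes differ by $O(1)$. By Mertens' theorem each of them is $\frac1l\log\log3y+O(1)$. It remains to apply \eqref{sieve} to the complement of each class.
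\end{proof}

This already gives a short proof of Theorem \ref{two} for $A^2+A^2$. We include it as a model for the general case. The use of two progressions with coprime differences goes back to Shatrovski\u{\i}'s additive bases (see \cite{NaS}).

\begin{prop}\label{example}
Let $\cM$ be the set of Lemma \ref{raikov} with $l=2$, and let
$$
A=\{0\}\cup\big\{g^am:\ g\in\{2,3\},\ a\ge0,\ m\in\cM,\ m\le9g^a\big\}.
$$
Then $A^2+A^2=\N_0$ and $A(X)\ll\sqrt{X/\log X}$.
\end{prop}

\begin{proof}
We have $A(X)\le\sum_{g,a}\cM(\min(9g^a,X/g^a))$. The minima are at most $3\sqrt X$, and each dyadic interval contains the minimum for $O(1)$ pairs $(g,a)$. The bound for $A(X)$ follows from Lemma \ref{raikov}.

Next, $g^ax\in A^2$ whenever $0\le x\le9g^a$. Indeed, for $x\ge1$ write $x=m_1m_2$ with $m_1,m_2\in\cM$, and take the largest $a_1\le a$ with $g^{a_1}\le m_1$. Then $m_1\le9g^{a_1}$ and $m_2\le9g^{a-a_1}$.

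Finally, given $N\ge1$, let $2^a$ and $3^b$ be the largest powers of $2$ and $3$ not exceeding $\sqrt N$. Write $N=2^ax+3^by$ with $0\le x<3^b$. Then $x<2^{a+1}$ and $0<y<9\cdot3^b$, so both terms lie in $A^2$.
\end{proof}

The next lemma is the source of the logarithmic saving for the summands that are not progressions. For given $j_1,\dots,j_k$ there are only $O(2^nJ^{1-k})$ products available in it, and yet the products from $J^{k-1}$ such choices cover all odd classes. It is essential that the same sets serve for all values of $n$.

\begin{lem}\label{share}
Let $k,M\ge1$ be integers and let $J$ be a power of $2$. There exist sets $T_{t,j}$ of odd residue classes modulo $2^{M+1}$, for $1\le t\le k$ and $0\le j\le M$, such that $|T_{t,j}|\ll_k2^j$ and the following holds. If $2kJ\le n\le M$ and $u$ is odd, then there are indices $j_1,\dots,j_k\in[0,M]$ and classes $v_t\in T_{t,j_t}$ with
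$$
2^{j_1+\dots+j_k}J^{k-1}=2^n\qquad\text{and}\qquad v_1\cdots v_k\equiv u\pmod{2^{n+1}}.
$$
\end{lem}

\begin{proof}
Let $\Z_{(2)}$ be the ring of rationals with odd denominator. The order of $5$ modulo $2^{M+1}$ is a power of $2$, so $5^\xi$ is a well defined class for $\xi\in\Z_{(2)}$. Its reduction modulo $2^{n+1}$ depends only on $\xi$ modulo $2^n\Z_{(2)}$.

Let $P_{t,j}$ be the least power of the $t$-th odd prime that is at least $2^j$. Put $\lambda_{t,j}=jJ^{t-1}$ for $t<k$ and $\lambda_{k,j}=0$, and define
$$
T_{t,j}=\Big\{\pm5^{\xi}:\ \xi=\lambda_{t,j}+J^{k-1}\frac w{P_{t,j}},\ w\in\Z,\ |w|\le kP_{t,j}\Big\}.
$$
Then $|T_{t,j}|\ll_k2^j$.

Given $n$ and $u$, there is an integer $x\ge0$ with $u\equiv\pm5^x\pmod{2^{n+1}}$. We read the first $k-1$ indices from the last digits of $x$ in base $J$:
$$
x=\sum_{t<k}j_tJ^{t-1}+J^{k-1}z,\qquad0\le j_t<J,\quad z\in\Z.
$$
Set $j_k=n-(k-1)\log_2J-\sum_{t<k}j_t$, which lies in $[0,n]$ because $n\ge2kJ$. The integer $P=\prod_tP_{t,j_t}$ is at least $2^{j_1+\dots+j_k}=2^nJ^{1-k}$. So we can choose $0\le w<P$ with $w\equiv Pz\pmod{2^nJ^{1-k}}$. The factors of $P$ are pairwise coprime, whence
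$$
\frac wP=\sum_{t=1}^k\frac{w_t}{P_{t,j_t}}
$$
for some integers $w_t$ with $0\le w_t<P_{t,j_t}$ for $t<k$. This forces $|w_k|\le kP_{k,j_k}$. The exponents $\xi_t=\lambda_{t,j_t}+J^{k-1}w_t/P_{t,j_t}$ add up to $x+J^{k-1}(w-Pz)/P$, which is congruent to $x$ modulo $2^n\Z_{(2)}$. We take $v_t=\pm5^{\xi_t}$ with suitable signs.
\end{proof}

\section{\bf Sum-product bases that are locally as thin as possible}\label{local}

This section proves Theorem \ref{locthin}, so we assume $k_h=1$ and \eqref{condition}. These conditions hold for $A^2+A$. The argument also shows, in a simple setting, how the summands will be combined in Section \ref{construction}. Put $C=h4^K$.

\begin{lem}\label{block}
For every power of two $R\ge2$, there is a set $S_R$ of $O(R)$ integers, all at least $R$, such that $\Sigma(S_R)$ contains every odd $N$ with $CR^K\le N<C(2R)^K$.
\end{lem}

\begin{proof}
For $t\ge1$ let $V_t=\{y\in(2R^t,4R^t]:y\equiv1\pmod{2R^{t-1}}\}$. This set has $R$ elements, one in each class modulo $2R^t$ that is $1$ modulo $2R^{t-1}$. By induction on $k$, the product set $V_1\cdots V_k$ meets every odd class modulo $2R^k$. Put $K_i=k_1+\dots+k_{i-1}$, so that $K_h=K-1$, and let
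$$
S_R=\bigcup_{t\le K}V_t\ \cup\ \bigcup_{i<h}\{R^{K_i}y:y\in V_1\}\ \cup\ \{R^{K-1}m:1\le m\le2^KCR\}.
$$
Let $u_1=N$. For $i=1,\dots,h-1$, choose $x_i\in V_1\cdots V_{k_i}$ with $x_i\equiv u_i-R^{k_i}\pmod{2R^{k_i}}$, and put $u_{i+1}=(u_i-x_i)/R^{k_i}$, which is again an odd integer. Then
$$
N=\sum_{i<h}R^{K_i}x_i+R^{K-1}u_h .
$$
The $i$-th term of the sum belongs to $S_R^{k_i}$. By \eqref{condition} it is at most $4^{k_i}R^{K_i+k_i(k_i+1)/2}\le4^KR^K$. Hence $1\le u_h\le2^KCR$, and the last term belongs to $S_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locthin}]
For $2\le Y<X$, let $T(Y,X)$ be the set made of
\begin{enumerate}[label={\rm(\roman*)}]
\item the integers in $(Y,X]$ whose odd part is less than $C(2Y)^K$;
\item the integers $2^sy$ with $y\in S_R$, where $s\ge0$, $R>Y$ is a power of $2$ and $2^sR^K\le X$.
\end{enumerate}
All its elements exceed $Y$. Summing geometric series, we find
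$$
|T(Y,X)|\ll X^{1/K}+Y^K\log X.
$$
We claim that $\Sigma(\{0,1\}\cup T(Y,X))$ contains every integer $N\in(Y,X]$. This is clear if $N$ is of type (i). Otherwise $N=2^sN'$ with $N'$ odd and $CR^K\le N'<C(2R)^K$ for some power of two $R>Y$. We then represent $N'$ by Lemma \ref{block} and multiply one factor of each summand by $2^s$.

Now let $X_1=2$ and $A=\{0,1,2\}\cup\bigcup_{j\ge1}T(X_j,X_{j+1})$, where the integers $X_j$ increase. Then $\Sigma(A)=\N_0$ and
$$
A(X_{j+1})\le2+\sum_{i\le j}|T(X_i,X_{i+1})|\ll X_{j+1}^{1/K},
$$
provided that each $X_{j+1}$ is large enough in terms of its predecessors.
\end{proof}

\begin{rmk}
The set $S=\{0,1,2\}\cup T(2,X)$ has $O(X^{1/K})$ elements, and $\Sigma(S)$ contains all integers in $[0,X]$. For $S^2+S$ this removes the logarithm from the bound of \cite{HH}.
\end{rmk}

\section{\bf Construction of a thin set $A$ such that $A^{k_1}+\dots+A^{k_h}=\N_0$}\label{construction}

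We return to arbitrary $k_1\ge\dots\ge k_h\ge1$. Put
$$
\rho=2K+4,\qquad D_0=2^K\rho,
$$
and let $J_0$ be large in terms of $K$. A triple of integers $(J,D,n)$ is \emph{admissible} if $J\ge J_0$ is a power of $2$ and
$$
D_0\le D\le3D_0,\qquad(2K+1)J\le n\le(2K+3)J.
$$
To such a triple we attach $Q=2^n3^{DJ}$, so that $\log Q\asymp J$.

Every large real number lies in $[Q,2Q)$ for some admissible triple. Indeed, since $\log_23<2$, for fixed $J$ the intervals $[\log_2Q,\log_2Q+1)$ cover
$$
\big[(D_0\log_23+2K+1)J,\ (3D_0\log_23+2K+3)J\big],
$$
and the right endpoint here is more than twice the left one.

We further define
\begin{align*}
e_i&=\lfloor(k_i\theta-1)\log_2J\rfloor,\qquad q_i=2^{e_i}Q&&(1\le i<h),\\
G_i&=q_1\cdots q_{i-1}&&(1\le i\le h),
\end{align*}
with $G_1=1$. As $J_0$ is large we have $|e_i|\le J$, and so
\begin{equation}\label{qi}
q_i=2^{n+e_i}3^{DJ},\qquad2KJ\le n+e_i\le\rho J.
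\end{equation}
Moreover, since $\sum_{i=1}^h(k_i\theta-1)=0$,
\begin{equation}\label{sizes}
q_i\asymp QJ^{k_i\theta-1},\qquad G_h\asymp Q^{h-1}J^{1-k_h\theta}.
\end{equation}
Theorem \ref{main} rests on the two following propositions.

\begin{prop}\label{classes}
There are a constant $C_0\ge1$ and evenly thin sets $B_1,\dots,B_{h-1}$ with the following property. For any admissible triple, any $i<h$ and any integer $u$ coprime to $6$, there exists $x\in\N$ such that
$$
x\equiv u\pmod{6q_i},\qquad G_ix\in B_i^{k_i},\qquad G_ix\le C_0Q^h.
$$
\end{prop}

\begin{prop}\label{progression}
For any $H\ge1$ there is an evenly thin set $B_h$ such that, for any admissible triple, $B_h^{k_h}$ contains all positive multiples of $G_h$ up to $HQ^h$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sets given by these propositions, with $H=2^hhC_0$. Let $N$ be a large integer coprime to $6$, and choose an admissible triple such that
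$$
hC_0Q^h\le N<hC_0(2Q)^h.
$$
Put $u_1=N$. Suppose that $i<h$ and that $u_i$ is an integer coprime to $6$. As $6\mid q_i$, we may apply Proposition \ref{classes} with $u=u_i-q_i$. Call $x_i$ the resulting integer and put $u_{i+1}=(u_i-x_i)/q_i$. This is an integer congruent to $1$ modulo $6$, so the process continues. In the end
$$
N=G_1x_1+\dots+G_{h-1}x_{h-1}+G_hu_h .
$$
The first $h-1$ terms are positive and add up to less than $N$. Hence $0<G_hu_h<HQ^h$, and $G_hu_h\in B_h^{k_h}$.

Let $S$ be the union of $B_1,\dots,B_h$ and of a long enough interval $\{0,1,\dots,N_0\}$. Then $S$ is evenly thin, and $\Sigma(S)$ contains $0$ and all positive integers coprime to $6$. Multiplying one factor of each summand by $2^a3^b$, we see that $\Sigma(S^*)=\N_0$. Parts (b) and (c) of Lemma \ref{padding} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
Fix $i<h$, and write $k=k_i$ and $r=i-1$, so that $r\le h-2$. We have $G_i=\gamma q_i^r$, where $\gamma=\prod_{s<i}2^{e_s-e_i}$. Since $k_s\ge k_i$ for $s<i$, this is a positive integer. It depends only on $J$, and $\gamma\le J^{O(1)}$.

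\medskip\noindent
\emph{Definition of $B_i$.} Fix $J$ and $D$. Nothing in this definition will depend on $n$. Put
$$
E_t=(2^t-1)\rho J\quad(0\le t<k),\qquad E_k=DJ.
$$
As $D\ge2^k\rho$, we have
\begin{equation}\label{gaps}
E_t-E_{t-1}\ge E_{t-1}+\rho J\qquad(1\le t\le k).
\end{equation}
Let $U_1$ be the set of invertible classes modulo $3^{E_1+1}$. For $2\le t\le k$, let $U_t$ be the set of classes modulo $3^{E_t+1}$ that are $1$ modulo $3^{E_{t-1}+1}$. Thus $|U_t|\le2\cdot3^{E_t-E_{t-1}}$. Let $T_{t,j}$ be the sets of Lemma \ref{share} with $M=\rho J$.

For $1\le t\le k$ and $0\le j\le\rho J$, define
$$
W_{t,j}=2^j3^{E_t-E_{t-1}},\qquad Z_{t,j}=\big(W_{t,j}J^{1-\theta}\big)^h,\qquad
g_{t,j}=\begin{cases}W_{t,j}^r&\text{if }t<k,\\ \gamma J^{(k-1)r}W_{t,j}^r&\text{if }t=k.\end{cases}
$$
We drop the subscripts from these three quantities when no confusion can arise. By the Chinese remainder theorem, $T_{t,j}\times U_t$ is a set of $R\ll W$ classes modulo $\mu=2^{\rho J+1}3^{E_t+1}$. By \eqref{gaps} we have $E_t\le2(E_t-E_{t-1})-\rho J$, hence $\mu\le6(2/3)^{\rho J}W^2$. As $r+2\le h$ and $J_0$ is large, it follows that
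\begin{equation}\label{room}
g\mu\le J^{O(1)}(2/3)^{\rho J}W^h\le Z/J.
\end{equation}
Number the classes from $1$ to $R$, and let $y_s$ be the least integer in the $s$-th class with $gy_s\ge Z(1+s/R)$. By \eqref{room},
\begin{equation}\label{position}
0\le gy_s-Z(1+s/R)\le Z/J.
\end{equation}
The \emph{block} $B(J,D,t,j)=\{gy_1,\dots,gy_R\}$ is therefore contained in $[Z,3Z]$. We let $B_i$ be the union of the blocks over all $J$, $D$, $t$ and $j$.

\medskip\noindent
\emph{The set $B_i$ is evenly thin.} Every block satisfies $\log Z\asymp J$. If a block meets $(X,2X]$, then $Z\asymp X$, so that
$$
J\asymp\log X,\qquad W=Z^{1/h}J^{\theta-1}\asymp F(X).
$$
There are $O(1)$ such blocks. Indeed $J$ is a power of $2$, the parameters $D$ and $t$ are bounded, and $Z$ is multiplied by $2^h$ when $j$ increases by $1$. By \eqref{position}, each of these blocks has at most
$$
R\Big(\frac{\eps X}Z+\frac1J\Big)+1\ll\eps F(X)+\frac{F(X)}{\log X}+1
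$$
elements in $(X,(1+\eps)X]$. This gives \eqref{even}.

\medskip\noindent
\emph{The congruence.} Let an admissible triple and an integer $u$ coprime to $6$ be given. By \eqref{qi} we may apply Lemma \ref{share} with $n+e_i$ in place of $n$. We obtain indices $j_t$ and classes $v_t\in T_{t,j_t}$ such that
\begin{equation}\label{prodW}
\prod_{t=1}^kW_{t,j_t}=q_iJ^{1-k},\qquad v_1\cdots v_k\equiv u\pmod{2^{n+e_i+1}}.
\end{equation}
We now choose integers $a_1,\dots,a_k$ in this order, with $g_{t,j_t}a_t\in B(J,D,t,j_t)$ and
$$
a_t\equiv v_t\pmod{2^{\rho J+1}},\qquad a_1\cdots a_t\equiv u\pmod{3^{E_t+1}}.
$$
This is possible because the class of $u(a_1\cdots a_{t-1})^{-1}$ modulo $3^{E_t+1}$ belongs to $U_t$. For $t=1$ this holds since $3\nmid u$, and for $t\ge2$ it holds by the previous step.

The product $x=a_1\cdots a_k$ is congruent to $u$ modulo $2^{n+e_i+1}3^{DJ+1}=6q_i$. By \eqref{prodW} we have $\prod_tg_{t,j_t}=\gamma q_i^r=G_i$, so $G_ix\in B_i^k$. Finally, \eqref{prodW} and \eqref{sizes} give
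\[
G_ix\le3^k\prod_{t=1}^kZ_{t,j_t}=3^k\big(q_iJ^{1-k\theta}\big)^h\ll Q^h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{progression}]
Write $l=k_h$ and $\beta=1/l-\theta$. As $k_h$ is the smallest of the $k_i$, we have $\beta\ge0$. In this proof the implied constants may also depend on $H$.

Let $\cD$ consist of the powers of $2$, including $1$, and of the numbers $2^a3^{bJ}$, where $J$ is a power of $2$, $1\le b\le3hD_0$ and $0\le a\le h\rho J$. A number of the second kind has logarithm $\asymp J$. Hence every interval $[y,2y]$ contains $O(1)$ elements of $\cD$. Let $\cM$ be the set of Lemma \ref{raikov}, and put
$$
z(m)=m^{h-1}(\log3m)^{h\beta},\qquad B_h=\{dm:\ d\in\cD,\ m\in\cM,\ z(m)\le2\Lambda d\},
$$
where $\Lambda\ge1$ is a constant to be fixed below.

\medskip\noindent
\emph{The set $B_h$ is evenly thin, whatever the value of $\Lambda$.} Let $X$ be large, and suppose that $d,m$ are as in the definition of $B_h$, with $X<dm\le(1+\eps)X$. Then $m^h(\log3m)^{h\beta}\le4\Lambda X$. Thus $m\le Y$ for some $Y\asymp_\Lambda X^{1/h}(\log X)^{-\beta}$, and $X/Y\le d\le2X$. For each $d$, the integer $m$ lies in an interval of length $\eps X/d$.

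The values of $d$ with $X/d\le\sqrt Y$ contribute $O(\sqrt Y+\log X)=o(F(X))$ elements in all. If $X$ is large in terms of $\eps$, then by Lemma \ref{raikov} the others contribute
$$
\ll\eps(\log X)^{1/l-1}\sum_{d\in\cD,\ d\ge X/Y}\frac Xd\ll\eps Y(\log X)^{1/l-1}\ll_\Lambda\eps F(X).
$$
This gives \eqref{even}.

\medskip\noindent
\emph{The progression.} Take an admissible triple and $m\in\N$ with $G_hm\le HQ^h$. By \eqref{sizes} we have $G_h\asymp Q^{h-1}J^{l\beta}$, so $m\ll QJ^{-l\beta}$. Write $m=m_1\cdots m_l$ with $m_t\in\cM$ and $m_1\le\dots\le m_l$. Since $\log3m_t\ll J$ and $\beta\ge0$,
$$
\prod_{t=1}^lz(m_t)\ll m^{h-1}J^{hl\beta}\ll Q^{h-1}J^{l\beta}\ll G_h.
$$
We fix $\Lambda$ so that this product is always at most $\Lambda G_h$, and put $z_t=\max(1,z(m_t)/\Lambda)$. As $z(m_t)\ge1$ for all $t$, we get
$$
1\le z_1\le\dots\le z_l,\qquad z_1\cdots z_l\le G_h.
$$
It now suffices to factor $G_h=d_1\cdots d_l$ with $d_t\in\cD$ and $2d_t\ge z_t$. For then each $d_tm_t$ lies in $B_h$, and their product is $G_hm$.

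By \eqref{qi} we have $G_h=2^a3^{bJ}$, where $b=(h-1)D$ and $2KJ\le a\le(h-1)\rho J$. As $D\ge l\rho$, we have $la\le bJ$. Hence $G_h\le3^{bJ(1+1/l)}$, and
\begin{equation}\label{small}
z_1\cdots z_{l-1}\le G_h^{1-1/l}\le3^{bJ}.
\end{equation}
For $t<l$, let $b_t\ge0$ be the largest integer with $3^{b_tJ}\le z_t$, and then let $a_t\ge0$ be the largest integer with $d_t:=2^{a_t}3^{b_tJ}\le z_t$. Thus $2d_t>z_t$, and $2^{a_t}<3^J$ gives $a_t<2J$. It follows that $\sum_{t<l}a_t\le a$, while $\sum_{t<l}b_t\le b$ by \eqref{small}. So $d_l:=G_h/(d_1\cdots d_{l-1})$ is an integer, all of $d_1,\dots,d_l$ belong to $\cD$, and $d_l\ge G_h/(z_1\cdots z_{l-1})\ge z_l$.
\end{proof}

\begin{rmk}
One cannot in general let every summand run through a progression, as in Proposition \ref{example}. Suppose that $A^{k_1}$ contains $G,2G,\dots,q_1G$, where $Gq_1\ll Q^h$. Each prime in $(q_1/2,q_1]$ then divides an element of $A\cap[1,Gq_1]$, and each such element has $O(1)$ prime factors in this range. So $A(Gq_1)\gg QJ^{k_1\theta-2}$. This is incompatible with $A(X)\ll F(X)$ for large $Q$ as soon as $(k_1-1)\theta>1$, which for $A^k+A^l$ means $k>l+2$.
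\end{rmk}

\begin{rmk}
Theorems \ref{main} and \ref{lower} show that the infimum of the possible constants $c$ is positive and finite, but we have not determined its value. We also do not know whether the hypotheses of Theorem \ref{locthin} can be dropped. The first case they exclude is $A^2+A^2$, with the bound $X^{1/4}$.
\end{rmk}

\end{document}
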